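# Light-induced heating of antiferromagnetic correlations in optical lattices: bounds and a decay law

Claude

*Autonomous unpublished manuscript*

**Abstract**

Photons scattered from the beams of an optical lattice limit how long an atomic Hubbard antiferromagnet can be held. McKay and DeMarco assessed this limit with a single-particle heating rate. Later many-body work concluded that scattering within the lowest band, at rate $\gamma$, destroys magnetic correlations only at the much smaller rate $\gamma(t/U)^2$. We treat square and cubic lattices at strong coupling, with results that hold in the thermodynamic limit. We prove that the $(t/U)^2$ protection fails: the correlations disappear in a time $o(U^2/\gamma t^2)$. We also prove that they last at least a time of order $\gamma^{-1}\sqrt{U/t}$, with an explicit coefficient. This bound follows from a sum rule that also covers atom loss and initial holes. If holes and doubly occupied sites equilibrate with the spins, which we assume rather than prove, the bound becomes an equality. The singlet fraction then decays as $p_0\cos(2\gamma\tau\sqrt{zt/U})$, where $z$ is the coordination number.

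## 1. Introduction

In 1980, Gordon and Ashkin calculated how quickly a standing light wave heats a single atom [1]. Three decades later, McKay and DeMarco compared that rate with the super-exchange energy $J=4t^2/U$, and argued that antiferromagnetic (AFM) order was within reach for fermions [2]. They identified a many-body treatment of light scattering, above all for fermionic AFM states, as a central open problem. Experiments have since reached the AFM regime and are pushing to lower temperatures [3–5].

Here we solve that problem at strong coupling for the nearest-neighbor spin correlations. The rest of this introduction defines the model and reviews earlier estimates. In Section 2 we explain the heating mechanism and state three theorems. Section 3 lists our conclusions, and the proofs are in the appendix.

### 1.1. Light scattering in the Hubbard model

We consider spin-1/2 fermions on a periodic lattice in $d=2$ or $3$ dimensions. The side $L\ge4$ is even, there are $N=L^d$ sites, and $z=2d$. We set $\hbar=1$, write $\epsilon=t/U$, and denote time by $\tau$. Up to a chemical potential,

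$$H=\frac U2Q+T,\qquad Q=\sum_x q_x,\qquad T=-t\sum_{\langle xy\rangle}(h_{xy}+h_{yx}),$$

where $q_x=(n_x-1)^2$ and $h_{xy}=\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma}$. The operator $Q$ counts empty sites (holes) and doubly occupied sites (doublons), which we call *defects*. We split $T=T_0+T_++T_-$, with $[Q,T_0]=0$ and $[Q,T_\pm]=\pm2T_\pm$.

Angle brackets denote values per site, $\langle A\rangle=\mathrm{Tr}(\rho A)/N$. Observables evolve according to

$$\frac{d}{d\tau}\langle A\rangle=\langle i[H,A]+\gamma\,\mathcal DA+\Gamma\,\mathcal GA\rangle, \tag{1}$$

$$\mathcal DA=-\frac12\sum_x[n_x,[n_x,A]],\qquad \mathcal GA=\sum_{x\sigma}\Big(c^\dagger_{x\sigma}Ac_{x\sigma}-\frac12\{n_{x\sigma},A\}\Big).$$

The dephasing term is the lowest-band master equation for far-detuned light derived in Ref. [6]. The loss term describes collisions with residual gas, and also atoms that are scattered into higher bands and then removed.

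Let $P=\sum_bP_b$, where $P_b$ projects bond $b$ onto the singlet of two singly occupied sites. We follow three quantities:

$$\nu=\langle Q\rangle,\qquad k=-\langle T_0\rangle/t,\qquad p=\frac2z\langle P\rangle .$$

They measure the defect density, the defect kinetic energy, and the singlet fraction. The bond average of $\vec S_x\cdot\vec S_y$ is $\chi=\frac14-p+O(\nu)$, so AFM correlations correspond to $p>1/4$.

### 1.2. State-of-the-art heating estimates

Ref. [2] assumes that the full single-particle heating power $\dot E$ thermalizes. Most of that power goes into higher bands, which may relax slowly [7,8].

The closest earlier work is by Sarkar, Langer, Schachenmayer and Daley [6], who observed that the scattered light detects charge but not spin. They found a decay rate proportional to $\gamma t^2/U^2$ in a double well, simulated chains, and argued that the same suppression applies in higher dimensions. Dephasing of extended Hubbard systems has also been studied using mean-field theories [9,10].

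Two further ideas are relevant. Holes left by atom loss heat a Fermi gas [11], and hot carriers melt AFM order in quenched or photo-doped Mott insulators [12,13]. In the present problem the light keeps reheating the carriers, and this changes the scaling of the lifetime.

Our proofs draw on several established tools:

- the $t/U$ expansion and its nearly conserved doublon number [14,15];
- the entropy-production method for hydrodynamic limits [16];
- the sliding-puzzle theorem [17], applied to Hubbard ferromagnetism in Ref. [18];
- phase-separated ferromagnetic trial states [19,20].

## 2. Heating and magnetic correlations

### 2.1. Defect-assisted heating

We begin with a heuristic picture. Since $\mathcal DQ=0$ and $\mathcal DT=-T$, scattering supplies energy only by damping the hopping. Acting on virtual doublon–hole pairs, it creates real defects at the rate $8z\gamma\epsilon^2p$ per site. This is the process seen in a double well.

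In an extended lattice, a defect can then give kinetic energy to the spins until it reaches the band bottom at $-zt$. Scattering drives its kinetic energy back toward zero at the rate $\gamma$. Each cold defect therefore passes a power $\gamma zt$ from the light to the spins, and each lost atom releases an energy $zt$. The exchange energy per site is $-zJp/2$, so we expect

$$\dot\nu=8z\gamma\epsilon^2p+\Gamma,\qquad \frac{zJ}{2}\,\dot p=-zt(\Gamma+\gamma\nu).$$

For initial values $p_0$ and $\nu_0$, the solution is

$$\hat p(\tau)=p_0\cos\kappa\tau-\frac{\Gamma+\gamma\nu_0}{2\epsilon}\,\frac{\sin\kappa\tau}{\kappa}-\frac{\gamma\Gamma}{2\epsilon}\,\frac{1-\cos\kappa\tau}{\kappa^2},\qquad \kappa=2\gamma\sqrt{z\epsilon}. \tag{2}$$

The case $\gamma=0$ is understood as a limit. We now make this picture precise.

### 2.2. Limits on the lifetime

Our first result assumes nothing about thermalization. Define

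$$w=\frac{z\nu-k}{2z\epsilon},$$

which measures the kinetic energy of the defects above the band bottom. We show in Sec. 4.1 that $w\ge0$ in every state.

**Theorem 1.** *Fix a positive integer $r$ and a constant $M$. Suppose that $\epsilon^r\le(\gamma+\Gamma)/t\le1$ and $\nu_0\le M\epsilon^{3/2}$. Let $\tau_1$ be the first zero of $\hat p$. As $\epsilon\to0$, for $0\le\tau\le\tau_1$,*

$$p(\tau)=\hat p(\tau)+w(\tau)+\gamma\int_0^\tau\cos[\kappa(\tau-\tau')]\,w(\tau')\,d\tau'+O(\epsilon^{1/4}). \tag{3}$$

*The error constant depends only on $d$, $r$ and $M$. Since $\kappa\tau_1\le\pi/2$, it follows that*

$$p(\tau)\ge\hat p(\tau)-O(\epsilon^{1/4}). \tag{4}$$

The half-filled ground state has $\nu_0=O(\epsilon^2)$. For this state and $\Gamma=0$, the bound is $p\ge p_0\cos\kappa\tau-O(\epsilon^{1/4})$. The rates may be as small as any power of $t/U$. The lower limit on them ensures that defects are created much faster than they recombine.

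Our second result limits the lifetime from above, again with no assumption about thermalization.

**Theorem 2.** *Let $\Gamma=0$ and fix $0<u\le1$. Take any sequence of systems with $\epsilon\to0$, $L\to\infty$, $0<\gamma\le t$ and $\nu_0\to0$. Set $\tau_u=u/(\gamma\epsilon^2)$. Then*

$$\liminf\frac1{\tau_u}\int_0^{\tau_u}\chi(\tau)\,d\tau\ \ge\ -Cu^{1/4}, \tag{5}$$

*where $C$ depends only on $d$.*

If an initial correlation $\chi_0<0$ decayed at a rate of order $\gamma\epsilon^2$, the left side would be close to $\chi_0$ for small $u$. This contradicts (5). *On square and cubic lattices, AFM correlations are therefore not protected by a factor $(t/U)^2$.* The proof uses loops in the lattice, so it does not conflict with the chain simulations of Ref. [6].

### 2.3. The decay law for equilibrated defects

Weakly open systems are usually described by a slowly evolving maximum-entropy state, constrained by the nearly conserved quantities [21]. Here these are the energy, the atom number, and the dressed defect number $Q_*$ constructed in Sec. 4.2.

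Let $\rho_{eq}(\tau)$ maximize the entropy at the actual mean values of these three quantities, and let $k_{eq}$ be its value of $k$. We need the equilibrium assumption for this one observable only.

**Theorem 3.** *In the setting of Theorem 1, let $N\ge1/\epsilon$ and fix $\delta>0$. Consider the times $\tau\le\tau_1$ for which $\hat p\ge\frac14+\delta$. Suppose that throughout this interval*

$$|k-k_{eq}|\le\eta\,(\nu+\epsilon^{3/2}). \tag{6}$$

*Then, on the same interval,*

$$p(\tau)=\hat p(\tau)+O_\delta(\epsilon^{1/4}+\eta). \tag{7}$$

We expect (6) to hold with small $\eta$ when scattering is slow compared with internal relaxation, but we have not proved it. Notably, the law (7) does not involve the equation of state of the spins.

Table 1 gives the time at which $p$ reaches $1/4$, to leading order in $\epsilon$. The square-lattice Heisenberg ground state has $p_0=0.585$ [22], for which the dephasing lifetime is $0.28\,\gamma^{-1}\sqrt{U/t}$.

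| Treatment | Lifetime | Status |
|---|---|---|
| Single particle [2] | $\sim J/\dot E$ | Estimate |
| Double well [6] | $\sim\gamma^{-1}(U/t)^2$ | Excluded for $d=2,3$ by Theorem 2 |
| This work, $\Gamma=0$ | $\dfrac{\arccos(1/4p_0)}{2\gamma\sqrt z}\sqrt{\dfrac Ut}$ | Proved lower bound; exact under (6) |
| This work, $\gamma=0$ | $\dfrac{2t}{U\Gamma}\left(p_0-\dfrac14\right)$ | Proved lower bound; exact under (6) |

Table 1. Lifetime of AFM correlations for an initial state with $\nu_0=O(\epsilon^2)$.

### 2.4. Heating power

The balance equations of Sec. 4.3 bound the exchange energy gained per site, up to $O(J\epsilon^{1/4})$, by the time integral of

$$\mathcal P=zt\,(\Gamma+\gamma\nu).$$

*This is the many-body heating power against which a method for cooling the spins should be compared.*

For interband scattering, the single-particle power is $\dot E\approx\Gamma\omega$. Here $\omega\approx2\sqrt s\,E_R$ is the band gap, $E_R$ is the recoil energy, and $sE_R$ is the lattice depth. With $t\approx4\pi^{-1/2}s^{3/4}e^{-2\sqrt s}E_R$, the loss term in $\mathcal P$ is smaller than $\dot E$ by the factor

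$$\frac{zt}{\omega}\approx\frac{2z}{\sqrt\pi}\,s^{1/4}e^{-2\sqrt s}.$$

This factor is about $1/60$ for the cubic lattice with $s\approx11$ considered in Ref. [2]. The gain requires that atoms in higher bands be removed before they relax. Our theorems are asymptotic and we have not evaluated their error constants, so numbers at $U/t\approx10$–$20$ are only indicative.

## 3. Conclusion

We have analyzed light-induced heating in the strongly coupled Hubbard model on square and cubic lattices. We find the following.

(1) Under dephasing, nearest-neighbor AFM correlations last at least a time of order $\gamma^{-1}\sqrt{U/t}$, and at most $o(\gamma^{-1}U^2/t^2)$. Neither statement assumes thermalization.

(2) The singlet fraction obeys the sum rule (3). Any excess over the curve (2) is accounted for by kinetic energy retained in the defects.

(3) If the defects equilibrate, the curve (2) is the exact strong-coupling decay law. Proving this equilibration remains open.

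(4) The power that scattering within the lowest band delivers to the spins is bounded by $\gamma zt\nu$. This suggests removing defects as a direct way to reduce heating.

## 4. Proof Appendix

We set $t=1$. The letter $C$ denotes constants independent of $\epsilon$, $L$, the rates and the state.

### 4.1. Local estimates

A *local sum* is an operator $A=\sum_xA_x$ whose terms are even in the fermion operators and have bounded norm and range. Commutators of local sums are local sums, as are their images under $\mathcal D$ and $\mathcal G$.

Let $\Pi_x$ project onto single occupation of every site in the support of $A_x$. We call $A$ *defect type* if $\Pi_xA_x\Pi_x=0$ for all $x$. In that case $A_x=(1-\Pi_x)A_x+\Pi_xA_x(1-\Pi_x)$. Also, $1-\Pi_x$ is bounded by the sum of $q_y$ over the support. The Cauchy–Schwarz inequality then gives, in every state,

$$|\langle A\rangle|\le C\sqrt\nu. \tag{8}$$

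The following local sums are defect type.

- $T_0$, $T_\pm$, their images under $\mathcal G$, and $[T_0,T_\pm]$. Each of their terms changes some occupation number.
- $[Q,B]$ and $\mathcal DB$, for any local sum $B$. This is because $n_y=1$ on the range of $\Pi_x$ for each $y$ in the support.
- $[T_+,T_-]+4P$. Starting from singly occupied sites, a pair must be created and destroyed on the same bond. This has squared amplitude 4 for a singlet and 0 for a triplet.

Finally, the term of $T_0$ on a bond $xy$ squares to the projector onto having exactly one defect on that bond. It therefore lies between $\pm(q_x+q_y)$. Summing over bonds gives $|k|\le z\nu$, so $0\le w\le\nu/\epsilon$.

### 4.2. The dressed defect number

Set $m=r+3$. Following Ref. [14], we choose $X=\sum_{j=1}^m\epsilon^jX_j$ so that $e^X(\epsilon H)e^{-X}$ commutes with $Q$ through order $\epsilon^m$.

The coefficient of $\epsilon^j$ in this operator is $\frac12[X_j,Q]+B_j$, where $B_j$ is a Hermitian local sum fixed by lower orders. Write $B_j=\sum_lB_{j,l}$ with $[Q,B_{j,l}]=lB_{j,l}$, and take $X_j=\sum_{l\ne0}2B_{j,l}/l$. Each $X_j$ is an anti-Hermitian local sum, and $X_1=T_+-T_-$.

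Define $Q_*=e^{-X}Qe^X$, and let $\tilde Q=\sum_{j=0}^m\epsilon^jQ_j$ be its Taylor polynomial. With $V=T_++T_-$,

$$Q_0=Q,\qquad Q_1=2V,\qquad Q_2=[Q,X_2]-2[T_+,T_-].$$

By construction, $[H,\tilde Q]=\epsilon^m[T,Q_m]$. Because $X$ generates a unitary, Taylor remainders are bounded by the norms of nested commutators. In particular, $\|Q_*-\tilde Q\|\le C\epsilon^{m+1}N$.

Now put

$$\tilde H=H-\frac{\tilde Q}{2\epsilon}=T_0-\frac12\sum_{j=2}^m\epsilon^{j-1}Q_j,\qquad \zeta=\sqrt\nu+\epsilon .$$

By (8), in every state,

$$\langle\tilde Q\rangle=\nu+O(\epsilon\zeta),\qquad \langle\tilde H\rangle=-k-2z\epsilon p+O(\epsilon\zeta). \tag{9}$$

### 4.3. Balance equations: proof of Theorem 1

We use $\mathcal DQ=0$, $\mathcal DT_0=-T_0$, $\mathcal DT_\pm=-T_\pm$ and $\mathcal Gq_x=1-q_x-2n_{x\uparrow}n_{x\downarrow}$. We also have $\epsilon^m\le\epsilon^3(\gamma+\Gamma)$. Equations (1) and (8) then give

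$$\frac{d}{d\tau}\langle\tilde H\rangle=\gamma k+O(\gamma\epsilon\zeta+\Gamma\zeta), \tag{10}$$

$$\frac{d}{d\tau}\langle\tilde Q\rangle=-2\gamma\epsilon\langle V\rangle+\Gamma+O\big(\gamma\epsilon^2\zeta+\Gamma(\nu+\epsilon)\big).$$

To eliminate $V$, let $Y=i(T_+-T_-)$. Then

$$i[H,Y]=-V/\epsilon+2[T_+,T_-]-[T_0,T_+-T_-].$$

Since $\gamma+\Gamma\le1$, this gives $d\langle Y\rangle/d\tau=-\langle V\rangle/\epsilon-4zp+O(\zeta)$. Hence

$$\frac{d}{d\tau}\langle\tilde Q-2\gamma\epsilon^2Y\rangle=8z\gamma\epsilon^2p+\Gamma+O\big(\gamma\epsilon^2\zeta+\Gamma(\nu+\epsilon)\big). \tag{11}$$

Next we bound the time interval. Equation (2) shows that $\kappa\tau_1\le\pi/2$, and that each subtracted term is at most 1 at $\tau_1$. Therefore

$$\gamma\tau_1\le C\epsilon^{-1/2},\qquad \Gamma\tau_1\le C\epsilon,\qquad \gamma\Gamma\tau_1^2\le C\epsilon .$$

Define $\bar\nu=\epsilon^{3/2}+\Gamma\tau_1$ and $\Theta=1+\gamma\tau_1$. The three bounds imply

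$$\Theta\bar\nu\le C\epsilon,\qquad \Theta\sqrt{\bar\nu}\le C\epsilon^{1/4}. \tag{12}$$

The right side of (11) is $O(\gamma\epsilon^2+\Gamma)$. Together with (9), this shows that $\nu\le C\bar\nu$ and $\zeta\le C\sqrt{\bar\nu}$ on $[0,\tau_1]$. Integrating (11) and (10) now yields

$$\nu(\tau)=\nu_0+\Gamma\tau+8z\gamma\epsilon^2\int_0^\tau p\,d\tau'+O(\epsilon\sqrt{\bar\nu}), \tag{13}$$

$$2z\epsilon\,[p_0-p(\tau)]=k(\tau)-k(0)+\gamma\int_0^\tau k\,d\tau'+O(\epsilon^{5/4}). \tag{14}$$

In particular, $\nu(\tau)=\Gamma\tau+O(\epsilon^{3/2})$ and $k(0)=O(\epsilon^{3/2})$. With $k\le z\nu$, this gives the bound quoted in Sec. 2.4.

Substitute $k=z\nu-2z\epsilon w$ and (13) into (14). Using (12) for the errors, we obtain

$$p(\tau)+\kappa^2\int_0^\tau(\tau-\tau')\,p(\tau')\,d\tau'=f(\tau),$$

$$f=p_0-\frac{(\Gamma+\gamma\nu_0)\tau+\gamma\Gamma\tau^2/2}{2\epsilon}+w+\gamma\int_0^\tau w\,d\tau'+O(\epsilon^{1/4}).$$

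The solution of this equation is

$$p(\tau)=f(\tau)-\kappa\int_0^\tau\sin[\kappa(\tau-\tau')]\,f(\tau')\,d\tau'.$$

The polynomial part of $f$ produces $\hat p$. The integral of $w$ produces the cosine integral in (3). The term $w$ produces itself, plus a correction bounded by $C\kappa\tau_1\bar\nu/\epsilon=O(\epsilon^{1/2})$. The error remains $O(\epsilon^{1/4})$ because $\kappa\tau\le\pi/2$. This proves (3), and (4) follows from $w\ge0$. ∎

Interference between photons scattered at different sites is easily included. Replace $\mathcal DA$ by $-\frac12\sum_{xy}g_{xy}[n_x,[n_y,A]]$, where $g$ is real, bounded and positive semidefinite, with $g_{xx}+g_{yy}-2g_{xy}=2$ on every bond. Every property of $\mathcal D$ used for Theorems 1 and 3 still holds.

### 4.4. Entropy production: proof of Theorem 2

The proof has two main ingredients. Wherever a defect is present, its motion randomizes the spins. Where none is present, creating defects from singlets would produce more entropy than the system can hold.

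**Entropy budget.** By continuity we may assume that $\rho$ has full rank. With $D$ the relative entropy, define

$$I_x(\rho)=\lim_{\varphi\to0}\varphi^{-2}D(\rho\,\|\,e^{i\varphi n_x}\rho e^{-i\varphi n_x})=\tfrac12\mathrm{Tr}\,\rho[n_x,[n_x,\ln\rho]].$$

Joint convexity of $D$ makes $I_x$ convex. By data processing, $I_x$ cannot increase on restriction to a subalgebra that is invariant under the phase rotation. Pinsker's inequality gives $\|[n_x,\rho]\|_1^2\le2I_x$.

The von Neumann entropy grows at the rate $\gamma\sum_xI_x$ and cannot exceed $N\ln4$. Thus

$$\gamma\int_0^{\tau_u}\frac1N\sum_xI_x\,d\tau\le\ln4. \tag{15}$$

We have $d\langle H\rangle/d\tau=-\gamma\langle T\rangle$. Since $h_{xy}=[n_x,h_{xy}]$, we also have $|\langle T\rangle|\le CN^{-1}\sum_x\sqrt{I_x}$. By (15) and Cauchy–Schwarz, $\langle H\rangle$ changes by at most $C\sqrt{\gamma\tau_u}$. Therefore $\nu\le\nu_0+C\epsilon+C\sqrt u$ throughout the interval.

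**The limiting state.** Let $\bar\rho$ be the average of $\rho$ over $[0,\tau_u]$, over translations, and over permutations of the axes. By convexity,

$$I_x(\bar\rho)\le\epsilon^2\ln4/u. \tag{16}$$

Pass to a subsequence that attains the lower limit in (5), and on which $\bar\rho$ converges on local observables to a state $\Omega$. This state is translation invariant and has $\Omega(q_x)\le C\sqrt u$. By (16), it vanishes on every local operator that changes some $n_x$ by a definite nonzero amount. It remains to bound $\Omega(\vec S_x\cdot\vec S_y)$ on one bond.

Let $B$ be a local operator that moves one atom from a site $x$ to a neighbor $y$ and changes no other occupation. Suppose that $[Q,B]=2jB$. Averaging (1) gives

$$\mathrm{Tr}\,\bar\rho\,(i[H,B]-\gamma B)=O(1/\tau_u)\to0.$$

Here $[H,B]=jB/\epsilon+[T,B]$. The only part of $[T,B]$ that preserves all occupations is $-[h_{xy},B]$. Hence

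$$\lim\frac j\epsilon\,\mathrm{Tr}\,\bar\rho B=\Omega([h_{xy},B]). \tag{17}$$

**Moving a defect.** Let $\pi$ project onto $(n_x,n_y)=(0,1)$, or onto $(n_x,n_y)=(1,2)$. Then $v=h_{xy}\pi$ is a partial isometry that exchanges a defect with a neighboring spin.

Let $A=\pi A\pi$ be local and commute with all occupations. Take $B=Av^\dagger$, for which $j=0$. Equation (17) becomes

$$\Omega(vAv^\dagger)=\Omega(A).$$

For any occupation pattern in a finite region, the unnormalized spin state is therefore carried along unchanged when a defect exchanges places with a spin.

Now fix the bond $xy$. Choose a cube of side $\ell\ge4$ with $x$ and $y$ in its interior. Classify occupation patterns by the graph distance $R$ from $x$ to the nearest defect. Patterns with $R\le d\ell$ have total probability at most $C\ell^d\sqrt u$.

Suppose instead that $d\ell<R<\infty$. Move a nearest defect along a shortest path toward $x$ until it enters the cube. This does not disturb the spins at $x$ and $y$. The cube now contains one defect and $n=\ell^d-1$ spins.

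Wilson's theorem [17] states that, on a 2-connected bipartite graph other than a cycle, closed walks of a single vacancy generate all even permutations of the other tiles. All pairs among the $n$ spins therefore have the same correlation. Their total spin has nonnegative square, so this correlation, conditional on the pattern, is at least $-3/[4(n-1)]$.

**Regions without defects.** Let $G_R$ project onto having no defect within distance $R$ of $x$, except possibly at $x$ and $y$. Let $|\mathrm s\rangle$ be the singlet on the bond. Let $|\mathrm e\rangle$ have a doublon at $x$ and a hole at $y$, with its phase chosen so that $h_{xy}|\mathrm s\rangle=\sqrt2\,|\mathrm e\rangle$. Define

$$a_R=\Omega(G_R|\mathrm s\rangle\langle\mathrm s|),\qquad b_R=\Omega(G_R|\mathrm e\rangle\langle\mathrm e|).$$

Take $B=G_R|\mathrm s\rangle\langle\mathrm e|$, for which $j=-1$. Equation (17) shows that the coherence $c=\mathrm{Tr}\,\bar\rho B$ satisfies $c/\epsilon\to\sqrt2\,(a_R-b_R)$.

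Restrict $\bar\rho$ to the algebra generated by $B$, $B^\dagger$ and the identity. It becomes a $2\times2$ block together with a scalar. If the block has eigenvalues $\mu_\pm$, data processing gives

$$I_x(\bar\rho)\ge|c|^2\,\frac{\ln\mu_+-\ln\mu_-}{\mu_+-\mu_-}.$$

As $\epsilon\to0$, these eigenvalues tend to $a_R$ and $b_R$. When $a_R\ne b_R$, (16) therefore implies

$$2(a_R-b_R)\ln(a_R/b_R)\le\ln4/u. \tag{18}$$

The event defining $b_R$ cannot occur at two locations within distance $R$ of each other. Translation invariance thus gives $b_R\le CR^{-d}$. The sequence $a_R$ is nonincreasing, and a positive limit would make the left side of (18) diverge. Hence $a_R\to0$.

Patterns with no defect within distance $R$ contribute at least $-a_R$ to the correlation. Adding the three contributions and letting $R\to\infty$, we find

$$\Omega(\vec S_x\cdot\vec S_y)\ge-C\ell^d\sqrt u-C\ell^{-d}.$$

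Choosing $\ell^d$ of order $u^{-1/4}$ proves (5). ∎

### 4.5. Equilibrium defects: proof of Theorem 3

Let $H^\circ=e^XHe^{-X}-Q/2\epsilon$. Taylor expansion gives $H^\circ=\tilde H+\epsilon[X_1,T_0]$, up to a norm error $O(\epsilon^2N)$. The commutator is defect type, so in every state

$$\langle H^\circ\rangle=-k-2z\epsilon p+O(\epsilon\zeta). \tag{19}$$

We first show that equilibrium defects lie at the band bottom. This step does not use (6).

**Lemma.** *Let $N\ge1/\epsilon$. Suppose that $\rho$ maximizes the entropy at fixed mean atom number, $\langle Q\rangle$ and $\langle H^\circ\rangle$. If $\nu=O(\epsilon)$ and $p\ge\frac14+\delta$, then for small $\epsilon$*

$$z\nu-k\le C_\delta\big(\epsilon^{2/(d+2)}\nu+\epsilon\zeta\big).$$

*Proof.* The case $\nu=0$ is trivial, so assume $\nu>0$. Write $\Sigma$ for the entropy per site.

Measure every $n_x$ in $\rho$, replace each defect by a maximally mixed spin, and discard the outcomes. Call the resulting spin state $\rho_s$. The measurement does not lower the entropy, and its outcomes have entropy at most $\nu\ln(2e/\nu)$ per site. By concavity of the entropy,

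$$\Sigma(\rho_s)\ge\Sigma(\rho)-\nu\ln(2e/\nu).$$

Also, $p\le p(\rho_s)\le p+\nu/2$.

The bonds split into $z$ perfect matchings. Apply subadditivity to each matching and Pinsker's inequality to each bond, and then average. This gives $\ln2-\Sigma(\rho_s)\ge\delta^2$.

Next let $\nu_F=\lceil\epsilon^{d/(d+2)}N\rceil/N$. Starting from the fully polarized Mott state, add a Fermi sea of either holes or doublons at density $\nu_F$. Both are free-fermion states, with $p=0$ and $k=z\nu_F[1-O(\nu_F^{2/d})]$. Let $\phi$ be their mixture, weighted by the proportions of holes and doublons in $\rho$.

Let $\rho_\infty$ be the maximally mixed spin state, and put $\alpha=\nu/\nu_F$, which tends to zero. For $0\le\lambda\le1$, define

$$\rho_\lambda=(1-\alpha)\big[(1-\lambda)\rho_s+\lambda\rho_\infty\big]+\alpha\phi .$$

This state has the same mean atom number and $\langle Q\rangle$ as $\rho$. Its entropy per site is at least $\Sigma(\rho_s)+\lambda\delta^2-\alpha\ln2$. This exceeds $\Sigma(\rho)$ whenever

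$$\lambda\ge\lambda_0=\delta^{-2}\big[\alpha+\nu\ln(2e/\nu)\big],$$

and $\lambda_0<1$ for small $\epsilon$.

Form a state $\rho_{hot}$ from $\rho_{\lambda=1}$ by reversing the sign of the fermion operators on one sublattice. This reverses $k$ and preserves the entropy, the occupations and $p$. By (19) and $|k|\le z\nu$, the value of $\langle H^\circ\rangle$ in $\rho_{hot}$ exceeds that in $\rho$ by at least $2z\epsilon\delta-o(\epsilon)>0$.

The state $\rho_{\lambda_0}$ must then also have larger $\langle H^\circ\rangle$ than $\rho$. Otherwise, some mixture of $\rho_{\lambda_0}$ and $\rho_{hot}$ would meet all three constraints and have larger entropy than $\rho$. Writing out this energy inequality with (19) gives

$$z\nu-k\le C\big(\nu\nu_F^{2/d}+\epsilon\lambda_0+\epsilon\zeta\big).$$

Both $\nu_F^{2/d}$ and $\epsilon/\nu_F$ are $O(\epsilon^{2/(d+2)})$, and $\nu\ln(2e/\nu)\le C\sqrt\nu$. The lemma follows. ∎

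To prove the theorem, we may assume that $\epsilon$ and $\eta$ are small, since (7) is otherwise trivial. The state $\rho^\circ=e^X\rho_{eq}e^{-X}$ is an entropy maximizer of the kind in the lemma. Denote its parameters by $\nu^\circ$, $k^\circ$ and $p^\circ$.

The constraints defining $\rho_{eq}$, together with (8), (9) and (19), give

$$\nu^\circ=\nu,\qquad k^\circ=k_{eq},\qquad k^\circ+2z\epsilon p^\circ=k+2z\epsilon p,$$

each up to an error $O(\epsilon\sqrt{\bar\nu})$. By (6) and (12), it follows that $p^\circ=p+O(\eta+\epsilon^{1/2})$. Theorem 1 then gives $p^\circ\ge\frac14+\frac\delta2$.

Applying the lemma to $\rho^\circ$ and using (6) once more, we obtain

$$0\le w\le C_\delta\Big[\big(\eta+\epsilon^{2/(d+2)}\big)\frac{\bar\nu}{\epsilon}+\sqrt{\bar\nu}\Big].$$

By (12), $\Theta\sup w\le C_\delta(\eta+\epsilon^{1/4})$. Substitution into (3) proves (7). ∎
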